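\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Psef}{\operatorname{Psef}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Teissier's problem by counting sections]{Teissier's problem over an arbitrary field,\\ by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boucksom, Favre and Jonsson in characteristic zero, and Cutkosky over an arbitrary field, solve Teissier's problem on the inradius and outradius of nef and big divisors by means of a Diskant inequality. Their proofs express the derivative of the volume as a positive intersection product. We give a short proof of the Diskant inequality, the bounds on the two radii and the proportionality theorem, for real classes on a complete variety over any field. It consists of counting sections on one generic hyperplane section, using the Brunn--Minkowski inequality for finite unions of cubes.
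\end{abstract}

\maketitle

\section{Introduction}

In Problem B of \cite{T}, Teissier asks for bounds, in terms of intersection numbers, on the inradius and outradius of one nef divisor with respect to another. Boucksom, Favre and Jonsson answer this over an algebraically closed field of characteristic zero, by proving an algebraic form (Theorem F \cite{BFJ}) of Diskant's inequality for convex bodies \cite{Di}. They conclude that nef and big classes which give equality in the Khovanskii--Teissier inequalities are proportional (Theorem D \cite{BFJ}). Cutkosky proves these theorems for all complete varieties over all fields (Theorems 6.9, 6.11 and 6.13 \cite{C1}). Our aim is to give an elementary proof in that generality.

The proofs in \cite{BFJ} and \cite{C1} follow Diskant in integrating the derivative of the function $t\mapsto{\rm vol}(\alpha-t\beta)$. To identify the derivative, they construct positive intersection products as limits over all birational models, and relate them to the volume by Fujita approximation. To estimate it, they extend the Khovanskii--Teissier inequalities, which come from the Hodge index theorem, to these products. The later versions for nef $b$-divisors \cite{DF} and for big divisors \cite{C3} build on this work. Fu and Xiao \cite{FX} obtain the proportionality theorem on compact K\"ahler manifolds in another way, by solving degenerate Monge--Amp\`ere equations; they do not prove the bounds on the radii.

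We now describe our argument. After a perturbation, the two classes are those of an ample divisor $A$ and a very ample divisor $B$ on a projective variety $X$ of dimension $d=n+1$. Let $Y$ be the generic member of $|B|$, which is a variety over a purely transcendental extension of the ground field. If $A-tB$ is not pseudoeffective, then filtering sections by their order of vanishing along $Y$ gives
\begin{equation}\label{eqI1}
h^0(X,mA)\le\sum_{0\le j<mt}h^0(Y,mA-jB).
\end{equation}
In Section \ref{SecBM} we find a divisor $C$ on $Y$, independent of $m$ and $j$, such that each nonzero term of this sum satisfies
\begin{equation}\label{eqI2}
h^0(Y,mA-jB)^{\frac1n}\le h^0(Y,mA+C)^{\frac1n}-h^0(Y,jB)^{\frac1n}.
\end{equation}
The right side of (\ref{eqI2}) involves only Hilbert functions for ample divisors. Substituting in (\ref{eqI1}) produces a Riemann sum, and its limit is Diskant's inequality.

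Thus we have no need of positive intersection products, Fujita approximation, the Hodge index theorem, Bertini's theorems, or resolution of singularities in any dimension. We also use nothing about the volume of a divisor which is not ample, not even that it is a limit or that it is continuous. Besides textbook facts on divisors and valuations, the only input is the Brunn--Minkowski inequality in $\RR^n$.

Both steps have precedents. Restriction to members of $|B|$ is the method of the algebraic proof of Siu's bigness criterion (Theorem 2.2.15 \cite{L}), where each term is simply bounded by the number of sections of $mA$ on such a member. The idea of applying the Brunn--Minkowski inequality to the values of sections under a valuation is due to Okounkov \cite{O}. It is developed by Lazarsfeld and Musta\c t\u a \cite{LM} and by Kaveh and Khovanskii \cite{KK}, and over arbitrary fields by Cutkosky \cite{C2}. The closest results to (\ref{eqI1}) and (\ref{eqI2}) are their asymptotic counterparts in \cite{LM}: the formula for the volume as an integral of restricted volumes, and the log concavity of the volume. Those results depend on limit theorems for semigroups, which the fixed divisor $C$ allows us to avoid. Okounkov bodies and restricted volumes are used to prove other inequalities for nef divisors by Jiang and Li \cite{JL} and by Huh, Micha\l ek, Wang and Xiao \cite{HMWX}. In Section 4 of \cite{HMWX}, as here, a class is moved to the boundary of the pseudoeffective cone and restricted to a hyperplane section.

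In Section \ref{SecIneq} we carry out the count, obtain Diskant's inequality (Theorem \ref{ThmDiskant}), and deduce the main theorem of \cite{C1}.

\begin{Theorem}[Theorem \ref{ThmRadii}]\label{ThmMain}
Let $X$ be a complete variety of dimension $d\ge2$ over a field $k$, and let $\alpha,\beta\in N^1(X)$ be nef classes with $(\alpha^d)>0$ and $(\beta^d)>0$. Put $s_i=(\alpha^i\cdot\beta^{d-i})$, and define the inradius and outradius by
\begin{align*}
r(\alpha;\beta)&=\sup\{t\mid \alpha-t\beta\mbox{ is pseudoeffective}\},\\
R(\alpha;\beta)&=\inf\{t\mid t\beta-\alpha\mbox{ is pseudoeffective}\}=1/r(\beta;\alpha).
\end{align*}
Then
\begin{multline}\label{eqMain}
\frac{s_{d-1}^{\frac1{d-1}}-\bigl(s_{d-1}^{\frac d{d-1}}-s_0^{\frac1{d-1}}s_d\bigr)^{\frac1d}}{s_0^{\frac1{d-1}}}
\le r(\alpha;\beta)\le\frac{s_d}{s_{d-1}}\\
\le\frac{s_1}{s_0}\le R(\alpha;\beta)\le
\frac{s_d^{\frac1{d-1}}}{s_1^{\frac1{d-1}}-\bigl(s_1^{\frac d{d-1}}-s_d^{\frac1{d-1}}s_0\bigr)^{\frac1d}}.
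\end{multline}
\end{Theorem}

We have corrected two misprints in Theorem 1.1 of the arXiv version of \cite{C1}. The outradius is the one defined in Section 6 of \cite{C1}, and the exponent $\frac d{d-1}$ in the last denominator is the one found in the proof there and in Theorem 1.5 \cite{C3}.

We finish with Bonnesen's inequality (Corollary \ref{CorBonnesen}) and the proportionality theorem (Theorem \ref{ThmProp}). The differentiability of the volume, which \cite{BFJ} and \cite{C1} establish on the way to these results, is neither used nor reproved here.

\section{Preliminaries on divisors and cones}\label{SecPre}

\subsection{Intersection numbers}
A variety over a field $k$ is an integral separated $k$-scheme of finite type. It need not be normal or geometrically integral. Throughout this section, $X$ is a complete variety of dimension $d\ge1$ over $k$.

All divisors are Cartier divisors. We regard $\Gamma(X,\mathcal O_X(D))$ as a subspace of the function field $k(X)$, and write $h^0(X,D)$ for its dimension over $k$. The real vector space of divisors modulo numerical equivalence is $N^1(X)$. A class is nef if it has nonnegative degree on every integral curve. The pseudoeffective cone $\Psef(X)\subset N^1(X)$ is the closed convex cone generated by the effective divisors.

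We use the following standard facts; see \cite{K}, Section VI.2 \cite{Ko} and Chapter 1 \cite{L}. Where these sources work over an algebraically closed field, one applies them to the proper scheme $X\times_k\overline k$, which they do not require to be integral.

\begin{enumerate}
\item[(F1)] $N^1(X)$ is finite dimensional, and the intersection product is a symmetric $d$-linear form on it, preserved by pullback under birational morphisms of complete varieties. Intersection numbers of divisors and the numbers $h^0(X,D)$ are unchanged by extension of the ground field.
\item[(F2)] If $X$ is projective, then the ample classes form an open convex cone whose closure is the cone of nef classes. A divisor is ample if and only if its class is.
\item[(F3)] $(\alpha_1\cdot\ldots\cdot\alpha_{d-1}\cdot\gamma)\ge0$ if the $\alpha_i$ are nef and $\gamma$ is nef or pseudoeffective.
\item[(F4)] If $A$ is an ample divisor and $C$ is any divisor, then
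$$
d!\,h^0(X,mA+C)=(A^d)m^d+O(m^{d-1}).
$$
If $D$ is any divisor and $\mathcal F$ is a coherent sheaf with support of dimension at most $e$, then $\dim_k\Gamma(X,\mathcal F\otimes\mathcal O_X(mD))=O(m^e)$.
\end{enumerate}

\subsection{The pseudoeffective cone}
The next two lemmas are well known, and we include proofs for completeness. The first is needed only when $X$ is not projective.

\begin{Lemma}\label{LemChow}
Let $f:X'\rightarrow X$ be a birational morphism from a projective variety, and let $\gamma\in N^1(X)$. If $f^*\gamma$ is the sum of an ample class and a pseudoeffective class, then $\gamma$ is pseudoeffective.
\end{Lemma}

\begin{proof}
The hypothesis is an open condition on $\gamma$ and the conclusion is a closed condition. So we may assume that $\gamma$ is rational, and after scaling, that it is the class of a divisor $D$. Approximating the pseudoeffective summand by an effective $\QQ$-divisor, we find $q\in\ZZ_{>0}$ such that $f^*(qD)$ is the sum of an ample divisor and an effective divisor. By (F4), there is $c>0$ with $h^0(X',f^*(mqD))\ge cm^d$ for large $m$. The cokernel of $\mathcal O_X\rightarrow f_*\mathcal O_{X'}$ is supported in dimension less than $d$, so (F4) gives $h^0(X,mqD)\ge cm^d-O(m^{d-1})$. This is positive for large $m$.
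\end{proof}

The second lemma is not needed for Theorem \ref{ThmMain}, only for the proportionality theorem. Another proof, which also blows up a curve, is in Section 2.1 \cite{C3}.

\begin{Lemma}\label{LemStrict}
Suppose that $d\ge2$ and that $\gamma$ and $-\gamma$ both lie in $\Psef(X)$. Then $\gamma=0$.
\end{Lemma}

\begin{proof}
We must show that $(\gamma\cdot Z)=0$ for each integral curve $Z\subset X$. By blowing up $Z$ and applying Chow's lemma, we get a birational morphism $f:X'\rightarrow X$ from a projective variety such that $E=f^{-1}(Z)$ is an effective divisor. By (F3), $(f^*\gamma\cdot H_1\cdot\ldots\cdot H_{d-1})=0$ for all ample divisors $H_i$, and hence for all divisors $H_i$ by multilinearity.

Use graded prime avoidance to choose effective ample divisors $H_1,\ldots,H_{d-2}$ such that $W=E\cap H_1\cap\cdots\cap H_{d-2}$ has pure dimension one. Each fiber of $E\rightarrow Z$ over a closed point is projective of dimension at least $d-2$, so it meets $W$. Thus $f(W)=Z$, and by the projection formula, the number $(f^*\gamma\cdot E\cdot H_1\cdot\ldots\cdot H_{d-2})=0$ is a positive multiple of $(\gamma\cdot Z)$.
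\end{proof}

\section{Sections of a sum of divisors}\label{SecBM}

Throughout this section, $Y$ is a projective variety of dimension $n\ge1$ over a field $k$.

The Brunn--Minkowski inequality (see \cite{G}) states that nonempty compact sets $K,L\subset\RR^n$ satisfy $\Vol(K+L)^{\frac1n}\ge\Vol(K)^{\frac1n}+\Vol(L)^{\frac1n}$. Let $S,T\subset\ZZ^n$ be finite and nonempty, and take $K=S+[0,1]^n$ and $L=T+[0,1]^n$. Then $K+L=(S+T+\{0,1\}^n)+[0,1]^n$, so we obtain the known discrete form (cf.\ \cite{GT}, \cite{IYZ})
\begin{equation}\label{eqBM}
|S+T+\{0,1\}^n|^{\frac1n}\ge|S|^{\frac1n}+|T|^{\frac1n}.
\end{equation}
In the following proposition, the divisor $C$ plays the part of $\{0,1\}^n$. It also compensates for the residue field of a valuation being larger than $k$.

\begin{Proposition}\label{PropBM}
There is a divisor $C$ on $Y$ such that
$$
h^0(Y,D+E+C)^{\frac1n}\ge h^0(Y,D)^{\frac1n}+h^0(Y,E)^{\frac1n}
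$$
for all divisors $D,E$ on $Y$ with $h^0(Y,D)>0$ and $h^0(Y,E)>0$.
\end{Proposition}

\begin{proof}
Let $y_1,\ldots,y_n$ be a transcendence basis of $F=k(Y)$ over $k$. Sending a polynomial to its lexicographically least exponent defines a valuation of $k(y_1,\ldots,y_n)$ with value group $\ZZ^n$ and residue field $k$. Extend it to a valuation $\nu$ of the finite extension $F$. The ramification index and the residue degree $\delta$ are finite (Section 11, Chapter VI \cite{ZS}). In particular, the value group of $\nu$ is finitely generated and torsion free of rank $n$, and we identify it, as a group, with $\ZZ^n$.

For a $k$-subspace $V\subset F$ and $p\in\ZZ^n$, put
$$
\gr_pV=\{v\in V\mid\nu(v)\ge p\}/\{v\in V\mid\nu(v)>p\}\subset\gr_pF.
$$
The space $\gr_pF$ has dimension one over the residue field, so it has dimension $\delta$ over $k$. If $V$ is finite dimensional, then $\dim_kV=\sum_p\dim_k\gr_pV$, and the nonzero terms are indexed by the finite set $\nu(V\setminus\{0\})$.

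Choose a finite dimensional subspace $U\subset F$ with $\gr_eU=\gr_eF$ for all $e\in\{0,1\}^n$, and then a divisor $C$ with $U\subset\Gamma(Y,\mathcal O_Y(C))$. Such a $C$ exists because $Y$ is projective: write the elements of a basis of $U$ as quotients of forms with a common denominator, and take the divisor of the denominator.

Given $D$ and $E$, let $S$ and $T$ be the sets of values of the nonzero elements of $\Gamma(Y,\mathcal O_Y(D))$ and of $\Gamma(Y,\mathcal O_Y(E))$. Then
$$
h^0(Y,D)\le\delta|S|\quad\mbox{and}\quad h^0(Y,E)\le\delta|T|.
$$
Let $W=\Gamma(Y,\mathcal O_Y(D+E+C))$. If $v\in\Gamma(Y,\mathcal O_Y(D))$ and $w\in\Gamma(Y,\mathcal O_Y(E))$ are nonzero, then multiplication by $vw$ maps $U$ into $W$, and maps $\gr_eF$ isomorphically onto $\gr_{\nu(v)+\nu(w)+e}F$. Hence $\dim_k\gr_pW=\delta$ for every $p\in S+T+\{0,1\}^n$. By (\ref{eqBM}),
\begin{align*}
(\dim_kW)^{\frac1n}&\ge\bigl(\delta\,|S+T+\{0,1\}^n|\bigr)^{\frac1n}\\
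&\ge(\delta|S|)^{\frac1n}+(\delta|T|)^{\frac1n}\ge h^0(Y,D)^{\frac1n}+h^0(Y,E)^{\frac1n}.\qedhere
\end{align*}
\end{proof}

\section{Inequalities}\label{SecIneq}

Throughout this section, $X$ is a complete variety of dimension $d\ge2$ over a field $k$, and $n=d-1$. For nef classes $\alpha,\beta\in N^1(X)$ we write
$$
s_i=(\alpha^i\cdot\beta^{d-i}),\qquad a=s_{d-1}^{\frac1n},\qquad b=s_0^{\frac1n}.
$$
For a real number $x$, let $x_+=\max\{x,0\}$.

The integral in the next proposition is the one which is reached in \cite{BFJ} and \cite{C1} by differentiating the volume.

\begin{Proposition}\label{PropCount}
Suppose that $\alpha,\beta\in N^1(X)$ are nef, $t>0$, and $\alpha-t\beta$ is not pseudoeffective. Then
\begin{equation}\label{eqInt}
s_d\le d\int_0^t(a-ub)_+^n\,du.
\end{equation}
\end{Proposition}

\begin{proof}
We first reduce to ample divisors. By Chow's lemma, there is a birational morphism $f:X'\rightarrow X$ from a projective variety. Let $\beta'\in N^1(X')$ be a rational class such that $\beta'-f^*\beta$ is ample. Then $\beta'$ is ample. Since
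$$
f^*(\alpha-t\beta)=(f^*\alpha-t\beta')+t(\beta'-f^*\beta),
$$
Lemma \ref{LemChow} shows that $f^*\alpha-t\beta'$ is not pseudoeffective. As $\Psef(X')$ is closed, the same is true of $\alpha'-t\beta'$ for every rational ample class $\alpha'$ close enough to $f^*\alpha$. By (F2), such pairs $(\alpha',\beta')$ come arbitrarily close to $(f^*\alpha,f^*\beta)$. Both sides of (\ref{eqInt}) are continuous and homogeneous of degree $d$ in the pair of classes. We may therefore assume that $X$ is projective, and that $\alpha$ and $\beta$ are the classes of an ample divisor $A$ and a very ample divisor $B$. We then have
\begin{equation}\label{eqVan}
h^0(X,mA-jB)=0\quad\mbox{for all integers $m\ge1$ and $j\ge mt$},
\end{equation}
since otherwise $m(A-tB)=(mA-jB)+(j-mt)B$ would be pseudoeffective. From now on we use the hypothesis on $\alpha-t\beta$ only through (\ref{eqVan}).

Next we arrange that $|B|$ has an integral member. Let $x_0,\ldots,x_N$ be a basis of $\Gamma(X,\mathcal O_X(B))$, let $z_0,\ldots,z_N$ be coordinates on $\mathbb A^{N+1}_k$, and let $k'=k(z_0,\ldots,z_N)$. The sections $x_i$ have no common zero, so the subscheme $\sum z_ix_i=0$ of the variety $X\times_k\mathbb A^{N+1}_k$ is a vector bundle over $X$, and is thus integral. Taking generic fibers over $\mathbb A^{N+1}_k$, we see that $X\times_kk'$ is a variety over $k'$, and that the hyperplane section $\sum z_ix_i=0$ of it, which is nonempty, is integral. By (F1), neither (\ref{eqInt}) nor (\ref{eqVan}) is affected if we replace $k$ by $k'$. So we may assume that some $Y\in|B|$ is a variety.

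Now we count. We also write $A$ and $B$ for divisors on $Y$ which represent the restrictions of $\mathcal O_X(A)$ and $\mathcal O_X(B)$. The exact sequences
$$
0\rightarrow\mathcal O_X(mA-(j+1)B)\rightarrow\mathcal O_X(mA-jB)\rightarrow\mathcal O_Y(mA-jB)\rightarrow0
$$
and (\ref{eqVan}) give
\begin{equation}\label{eqSum}
h^0(X,mA)\le\sum_{0\le j<mt}h^0(Y,mA-jB).
\end{equation}
Let $C$ be the divisor on $Y$ given by Proposition \ref{PropBM}. We have $h^0(Y,jB)>0$ for all $j\ge0$, so every nonzero term of the sum satisfies
$$
h^0(Y,mA-jB)^{\frac1n}\le h^0(Y,mA+C)^{\frac1n}-h^0(Y,jB)^{\frac1n}.
$$
Since $(A^n\cdot Y)=a^n>0$ and $(B^n\cdot Y)=b^n>0$, (F4) on $Y$ gives
$$
\bigl(n!\,h^0(Y,mA+C)\bigr)^{\frac1n}=ma+O(1),\qquad\bigl(n!\,h^0(Y,jB)\bigr)^{\frac1n}=jb+O(1).
$$
Thus there is a constant $c$ such that
$$
n!\,h^0(Y,mA-jB)\le(ma-jb+c)_+^n\quad\mbox{for all $m\ge1$ and $j\ge0$},
$$
the inequality being trivial when its left side is zero. Substituting in (\ref{eqSum}), we get
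$$
\frac{d!\,h^0(X,mA)}{m^d}\le\frac dm\sum_{0\le j<mt}\Bigl(a-\frac jm\,b+\frac cm\Bigr)_+^n.
$$
As $m\rightarrow\infty$, the left side tends to $s_d$ by (F4), and the right side tends to the right side of (\ref{eqInt}).
\end{proof}

The following theorem is Theorem F \cite{BFJ} over an algebraically closed field of characteristic zero, and Theorem 6.9 \cite{C1} in general.

\begin{Theorem}[Diskant's inequality]\label{ThmDiskant}
Let $\alpha,\beta\in N^1(X)$ be nef with $s_d>0$ and $s_0>0$, and let $r=r(\alpha;\beta)$. Then $0<r<\infty$,
\begin{equation}\label{eqRatio}
s_{i+1}\ge rs_i>0\quad\mbox{for $0\le i\le d-1$},
\end{equation}
and
\begin{equation}\label{eqDiskant}
s_{d-1}^{\frac d{d-1}}-s_0^{\frac1{d-1}}s_d\ \ge\ \Bigl(s_{d-1}^{\frac1{d-1}}-rs_0^{\frac1{d-1}}\Bigr)^d\ \ge\ 0.
\end{equation}
\end{Theorem}

\begin{proof}
Since $s_d>0$, the inequality (\ref{eqInt}) fails for small $t>0$. So $\alpha-t\beta$ is pseudoeffective for these $t$, and $r>0$. Whenever $\alpha-t\beta$ is pseudoeffective, intersecting it with $\alpha^i\cdot\beta^{d-1-i}$ gives $s_{i+1}\ge ts_i$ by (F3). Since $s_0>0$, we conclude that $r$ is finite and that (\ref{eqRatio}) holds. In particular $s_{d-1}\ge r^ns_0$, that is, $a-rb\ge0$.

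Proposition \ref{PropCount} applies to every $t>r$. Letting $t$ decrease to $r$, we obtain
$$
s_d\le d\int_0^r(a-ub)^n\,du=\frac{a^d-(a-rb)^d}{b},
$$
which is (\ref{eqDiskant}).
\end{proof}

As a byproduct of (\ref{eqDiskant}), we have the one inequality of Khovanskii and Teissier which we will need:
\begin{equation}\label{eqMink}
s_{d-1}^d\ge s_0s_d^{d-1}.
\end{equation}

We can now prove Theorem \ref{ThmMain}, which is Theorem 6.11 \cite{C1}. From this point on, the deductions are essentially those of \cite{BFJ} and \cite{C1}, arranged so that they use only (\ref{eqMink}) in place of the full Khovanskii--Teissier inequalities.

\begin{Theorem}\label{ThmRadii}
Let $\alpha,\beta\in N^1(X)$ be nef with $s_d>0$ and $s_0>0$. Then the inequalities {\rm(\ref{eqMain})} hold.
\end{Theorem}

\begin{proof}
Taking $d$-th roots in (\ref{eqDiskant}), and using $bs_d>0$ and (\ref{eqRatio}), we get
$$
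0<\frac{a-(a^d-bs_d)^{\frac1d}}{b}\le r(\alpha;\beta)\le\frac{s_d}{s_{d-1}}.
$$
This gives the first two inequalities of (\ref{eqMain}). Interchanging $\alpha$ and $\beta$ replaces $s_i$ by $s_{d-i}$ and $r(\alpha;\beta)$ by $1/R(\alpha;\beta)$, and taking reciprocals then gives the last two. The same interchange in (\ref{eqMink}) gives $s_1^d\ge s_ds_0^{d-1}$. Multiplying this by (\ref{eqMink}), we get $s_1s_{d-1}\ge s_0s_d$, which is the middle inequality.
\end{proof}

For surfaces we recover Corollary 6.12 \cite{C1}, which goes back to Teissier \cite{T}.

\begin{Corollary}[Bonnesen's inequality]\label{CorBonnesen}
If $d=2$ in Theorem \ref{ThmRadii}, then
$$
\frac{s_0^2}4\bigl(R(\alpha;\beta)-r(\alpha;\beta)\bigr)^2\le s_1^2-s_0s_2.
$$
\end{Corollary}

\begin{proof}
The two ends of (\ref{eqMain}) are $\bigl(s_1\mp\sqrt{s_1^2-s_0s_2}\,\bigr)/s_0$.
\end{proof}

Our last theorem is Theorem D \cite{BFJ} over an algebraically closed field of characteristic zero, and Theorem 6.13 \cite{C1} in general.

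\begin{Theorem}\label{ThmProp}
For nef classes $\alpha,\beta\in N^1(X)$ with $s_d>0$ and $s_0>0$, the following conditions are equivalent.
\begin{enumerate}
\item[1)] $s_i^2=s_{i-1}s_{i+1}$ for $1\le i\le d-1$.
\item[2)] $s_i^d=s_0^{d-i}s_d^i$ for $0\le i\le d$.
\item[3)] $s_{d-1}^d=s_0s_d^{d-1}$.
\item[4)] $((\alpha+\beta)^d)^{\frac1d}=(\alpha^d)^{\frac1d}+(\beta^d)^{\frac1d}$.
\item[5)] $\alpha$ and $\beta$ are proportional in $N^1(X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
All the $s_i$ are positive by (\ref{eqRatio}). So 1) says that they form a geometric progression, which implies 2), and 2) contains 3). If 5) holds, then the factor of proportionality is $s_1/s_0>0$, and 1) and 4) follow. It remains to show that each of 3) and 4) implies 5).

Assume 3). Conditions 3) and 5) are unaffected by scaling $\alpha$ and $\beta$ by positive real numbers, so we may take $s_0=s_d=1$. Then $s_{d-1}=1$, and (\ref{eqMain}) gives $r(\alpha;\beta)=1$. Now (\ref{eqRatio}) reads $1=s_0\le s_1\le\cdots\le s_d=1$. Hence $s_1=1$, and (\ref{eqMain}) gives $R(\alpha;\beta)=1$. Since $\Psef(X)$ is closed, it contains both $\alpha-\beta$ and $\beta-\alpha$. By Lemma \ref{LemStrict}, $\alpha=\beta$.

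Assume 4), and let $\gamma=\alpha+\beta$, a nef class with $(\gamma^d)>0$. Applying (\ref{eqMink}) to the pairs $(\gamma,\alpha)$ and $(\gamma,\beta)$, we get
$$
(\gamma^d)=(\gamma^{d-1}\cdot\alpha)+(\gamma^{d-1}\cdot\beta)\ge(\gamma^d)^{\frac{d-1}d}\bigl((\alpha^d)^{\frac1d}+(\beta^d)^{\frac1d}\bigr)=(\gamma^d).
$$
So the pair $(\gamma,\beta)$ satisfies 3). Thus $\gamma$ is proportional to $\beta$, and so is $\alpha=\gamma-\beta$.
\end{proof}

\end{document}
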